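\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bI}{\mathbf I}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Kb}{\mathbf K}
\newcommand{\La}{\Lambda}
\newcommand{\Lb}{\boldsymbol\Lambda}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ssA}{\mathsf A}
\newcommand{\ssB}{\mathsf B}
\newcommand{\ssC}{\mathsf C}
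\newcommand{\ssD}{\mathsf D}
\newcommand{\ssCD}{\mathsf{CD}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title[Integrals of motion with two boundaries]
{Integrals of motion for deformed $\cW$ algebras\\ with two boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We glue two modules over the comodule algebra $\cK$ of Feigin, Jimbo, Mukhin and Vilkoviskiy along a Heisenberg algebra, and construct a commutative family of operators on the resulting space. One choice of the second module gives their integrals of motion. Other choices give integrals of motion for affine nodes of type $\ssB$, including the remaining non-exceptional affine type $\ssD^{(2)}_{\ell+1}$. We show that the integrals do not change when the two ends of the Dynkin diagram are exchanged, and deduce that they commute with the screening operators. In type $\ssD^{(2)}_{\ell+1}$ with generic parameters, they are algebraically independent and the first one has simple spectrum.
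\end{abstract}

\keywords{Quantum toroidal algebra; deformed $W$ algebra; integrals of motion.}

\maketitle

\section{Introduction}

The local integrals of motion (IM) of conformal field theory \cite{BLZ} become more explicit after $q$-deformation. In type $\ssA$, the deformed IM are multiple integrals of a current against an elliptic kernel \cite{FKSW}, \cite{KS}. They come from transfer matrices of the quantum toroidal $\mathfrak{gl}_1$ algebra $\E$, and the elliptic nome $\mu$ is a free parameter \cite{FJM1}.

For the other classical types, Feigin, Jimbo, Mukhin and Vilkoviskiy \cite{FJMV} found an $\E$ comodule algebra $\cK$ whose current $E(z)$ produces the deformed $\cW$ currents of \cite{FR}. It depends on $q_1,q_2,q_3$ with $q_1q_2q_3=1$ and has a central element $C$. Their main theorem states that the integrals of the dressed current $\Eb(z)$ commute when $\mu=C^2q_c^{-1}$, $c\in\{1,2,3\}$. These values correspond to affine nodes of types $\ssC$ and $\ssD$. For an affine node of type $\ssB$ one has $\mu=C^2q_c^{1/2}$. Here \cite{FJMV} gives a first Hamiltonian, the constant term of an extended current $\tilde\Eb(z)$, and leaves the direct construction of higher ones open. In particular no family is obtained for $\ssD^{(2)}_{\ell+1}$, where both ends of the diagram have type $\ssB$.

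Later work went in other directions. A higher rank version of $\cK$ and its IM, again with the nome tied to the central element, appears in \cite{FJM2}. Non-local IM in simply laced types are studied in \cite{JK1}, and in type $\ssD^{(1)}_\ell$ they are shown in \cite{JK2} to commute with the IM of \cite{FJMV}. The conformal limit is treated in \cite{LV} as a spin chain with two boundaries in the sense of \cite{S}. To our knowledge, the case $\ssD^{(2)}_{\ell+1}$ of the deformed problem has remained open.

\medskip

We solve it as a special case of a construction in which both boundaries are arbitrary. Let $V$, $V'$ be admissible $\cK$ modules on which $C^2$ acts by $\gamma$, $\gamma'$. We identify their Heisenberg algebras and obtain a space $V\boxtimes V'$ with two currents $\Eb(z)$, $\Eb'(z)$. Our main result, Theorem \ref{main}, gives a commutative family $\{\bI_n\}_{n\ge1}$ on $V\boxtimes V'$ with nome
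\[
\mu=\gamma\gamma'.
\]
As in \cite{FJMV} we work in the region $|q_1|,|q_3|>1$, $|\mu|<1$. The only other condition is that no power of $\gamma$ or $\gamma'$ equals $-1$. If $|\gamma'|>1$, then
\begin{equation}\label{simple I}
\bI_n=\frac1{n!}\oint_{|x_i|=1}\tilde\Eb(x_1)\cdots\tilde\Eb(x_n)\prod_{i<j}\omega(x_j/x_i)\prod_{i=1}^n\frac{dx_i}{2\pi\sqrt{-1}\,x_i},
\qquad \tilde\Eb=\Eb+\Eb',
\end{equation}
where $\omega$ is the Feigin--Odesskii kernel \eqref{omega}. If $|\gamma|,|\gamma'|\le1$, explicit correction terms are added. When $V'$ is the boundary Fock module $\F^\ssCD_2$, this is \cite[Theorem 4.11]{FJMV}. When $V'$ is a boundary Fock module $\F_c^\ssB$, we get the missing families, see Corollary \ref{cor B}.

The proof has two new ingredients. First, the residues of $\Eb(z)\Eb(w)$ at $w=\gamma z$ and of $\Eb'(z)\Eb'(w)$ at $w=z/\gamma'$ are opposite, and these two points differ by a period of $\omega$. Second, tensoring with Verma modules of $\E$ turns $\gamma$ and $\gamma'$ into free parameters. Hence it suffices to cancel the residues in a region where they are far from all other poles. What remains is a variant of the computation in \cite[Appendix A]{FJMV}, based on wheel conditions and an identity of Ruijsenaars \cite{R}.

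\medskip

We then show that a Fock module of $\E$ can be moved from $V$ to $V'$ without changing the $\bI_n$. So the two ends of a Dynkin diagram give the same family; commutativity of the families for different affine nodes was expected in \cite[Remark 4.6]{FJMV}. It follows that the $\bI_n$ commute with the affine screening operator. The same remark expects that $\bI_1$ has simple spectrum. We prove this for generic parameters in types $\ssD^{(2)}_{\ell+1}$, $\ssB^{(1)}_\ell$ and $\ssA^{(2)}_{2\ell}$. We do not compute the spectrum.

\medskip

The text is arranged as follows. Section \ref{sec K} collects the facts about $\cK$ and its modules. Section \ref{sec IM} defines the gluing and the IM. Section \ref{sec node} treats the affine node and the screenings. Section \ref{sec D} proves simplicity of the spectrum and algebraic independence. The proof of commutativity occupies Appendix \ref{app}.

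\section{Algebra $\cK$ and its modules}\label{sec K}

\subsection{Relations}
Fix $s_1,s_2,s_3\in\C^\times$ with $s_1s_2s_3=1$, and put $q_c=s_c^2$. We assume $q_1^aq_2^b\ne1$ for all non-zero $(a,b)\in\Z^2$. Except in Section \ref{sec simple}, we also assume
\begin{equation}\label{region}
|q_1|>1,\qquad |q_3|>1 .
\end{equation}
Set $g(z,w)=\prod_c(z-q_cw)$, $\kappa_r=\prod_c(1-q_c^r)$, $\kappa=\kappa_1$, and
\[
\zeta(x)=\frac{x(1-x)}{\prod_c(1-q_cx)},\qquad
G(x)=\frac{\zeta(x)}{\zeta(x^{-1})}=\exp\Bigl(-\sum_{r>0}\frac{\kappa_r}{r}x^r\Bigr).
\]

The algebra $\cK$ of \cite[Section 4.1]{FJMV} is generated by an invertible central element $C$ and the modes of $E(z)=\sum_nE_nz^{-n}$ and $K^\pm(z)=\exp(\sum_{\pm r>0}H_rz^{-r})$. With $K(z)=K^-(z)K^+(C^2z)$ and $\delta(x)=\sum_{n\in\Z}x^n$, the relations are
\begin{align}
&[H_r,H_s]=-\delta_{r+s,0}\,\kappa_r(1+C^{2r})/r\qquad(r\ge s),\notag\\
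&K^+(z)E(w)=G(w/z)E(w)K^+(z),\qquad E(z)K^-(w)=G(w/z)K^-(w)E(z),\label{KE}\\
&g(z,w)E(z)E(w)+g(w,z)E(w)E(z)\label{EE}\\
&\qquad=\kappa^{-1}\bigl(g(z,w)\delta(C^2z/w)K(z)+g(w,z)\delta(C^2w/z)K(w)\bigr),\notag
\end{align}
and a Serre relation. The latter expresses $\mathrm{Sym}\,z_2z_3^{-1}[E(z_1),[E(z_2),E(z_3)]]$ as a sum of terms each containing a factor $\delta(C^2z_i/z_j)$.

We set $\deg E_n=\deg H_n=n$. A module over $\cK$ or $\E$ is \emph{admissible} if it is $\Z$ graded with degrees bounded above and $C$ acts by a scalar. For a $\cK$ module we call $\gamma=C^2$ the \emph{level}; in \cite{FJMV} this word refers to $C$. An admissible $\cK$ module is \emph{regular} if $1+\gamma^r\neq0$ for all $r$.

\subsection{Fock modules}
Let $A(z)$, $B(w)$ be vertex operators and $\alpha$ a rational expression in the parameters. We write $\cC(A,B)=\alpha$ if
\[
A(z)B(w)=\exp\Bigl(\sum_{r>0}\frac{\alpha_r}{r}\frac{w^r}{z^r}\Bigr)\no{A(z)B(w)},
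\]
where $\alpha_r$ is obtained by raising all parameters in $\alpha$ to the power $r$. By the modes of a vertex operator we mean the modes of its exponent.

A regular module factorizes as $V=\Omega(V)\otimes\C[H_{-r}]_{r>0}$, where $\Omega(V)$ is the common kernel of the $H_r$, $r>0$. By \eqref{KE},
\[
E(z)=T(z)Z(z),\qquad Z(z)=\no{\exp\Bigl(\sum_{r\ne0}\frac{H_rz^{-r}}{1+\gamma^{|r|}}\Bigr)},\qquad \cC(Z,Z)=-\frac{\kappa}{1+\gamma},
\]
where $T(z)$ acts on $\Omega(V)$. The boundary Fock modules of \cite[Propositions 4.2, 4.3]{FJMV} have $\dim\Omega(V)=1$ and
\[
\F_c^\ssB:\ \ \gamma=s_c,\ \ T(z)=k_c=\frac{(1+s_c)(s_a-s_b)}{\kappa};\qquad\quad
\F_c^\ssCD:\ \ \gamma=q_c^{-1},\ \ T(z)=0,
\]
where $(c,a,b)$ is a cyclic permutation of $(1,2,3)$.

Let $e(z)$, $\tilde f(z)$, $\psi^\pm(z)$ be the currents of $\E$ as in \cite[Section 2.1]{FJMV}. By \cite[Proposition 4.1]{FJMV}, if $M$ is an admissible $\E$ module and $V$ an admissible $\cK$ module, with $C$ acting by $C_1$ and $C_2$, then $M\otimes V$ is a $\cK$ module with $C=C_1C_2$ and
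\begin{equation}\label{comod}
\begin{gathered}
E(z)\mapsto e(C_2^{-1}z)\otimes K^+(z)+1\otimes E(z)+\tilde f(C_2z)\otimes K^-(z),\\
K^+(z)\mapsto\psi^+(C_1^{-1}C_2^{-1}z)\otimes K^+(z),\qquad K^-(z)\mapsto\psi^-(C_2z)^{-1}\otimes K^-(z).
\end{gathered}
\end{equation}
Take the Fock module $M=\F_c(u)$, for which $C_1=s_c$, and a regular $V$ of level $\gamma$. Then $E(z)$ acts on $\F_c(u)\otimes V$ by
\begin{equation}\label{three}
b_cu\,\La_+(z)+T(z)Z(z)+b_cu^{-1}\La_-(z),\qquad b_c=-(s_c-s_c^{-1})/\kappa .
\end{equation}
Here $\La_\pm$ and $Z$ are vertex operators in two bosons, independent of $u$. Each of them satisfies \eqref{KE}, and
\begin{equation}\label{La cont}
\begin{gathered}
\cC(\La_+,Z)=\cC(Z,\La_-)=-\kappa,\quad \cC(Z,\La_+)=\cC(\La_-,Z)=0,\quad \cC(\La_\pm,\La_\pm)=-\frac{\kappa}{1-q_c},\\
\cC(\La_+,\La_-)=-\kappa+\frac{\kappa q_c\gamma}{1-q_c},\qquad \cC(\La_-,\La_+)=\frac{\kappa\gamma^{-1}}{1-q_c},
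\end{gathered}
\end{equation}
cf.\ \cite[Section 4.4]{FJMV}.

\subsection{Matrix elements}
Let $V$ be admissible of level $\gamma$. A \emph{vacuum pair} $(\xi,v)$ consists of a homogeneous linear functional and a homogeneous vector with $\xi H_{-r}=0$, $H_rv=0$ for $r>0$. For tuples of variables we write $F(\bz/\by)=\prod_{i,j}F(z_i/y_j)$.

\begin{lem}\label{lem Phi}
For a vacuum pair $(\xi,v)$ we have, as expansions in $|z_1|\gg\dots\gg|z_n|$,
\[
\langle\xi,E(z_1)\cdots E(z_n)v\rangle=\Phi(\bz)\prod_{i<j}\zeta(z_j/z_i),\qquad
\Phi(\bz)=\frac{P(\bz)}{\prod_{i\ne j}(1-\gamma z_i/z_j)},
\]
where $P$ is a symmetric Laurent polynomial. It satisfies the wheel conditions
\begin{equation}\label{wheel}
P(z,q_az,q_aq_bz,z_4,\dots,z_n)=0\qquad(a\ne b).
\end{equation}
If $\gamma^2\ne1$, then
\begin{equation}\label{rec}
\lim_{w\to\gamma t}\Bigl(1-\frac{w}{\gamma t}\Bigr)\Phi(t,w,\bz)=\frac{\Phi(\bz)}{\kappa\,\zeta(\gamma)\,\zeta(\bz/t)\,\zeta(\gamma t/\bz)}.
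\end{equation}
\end{lem}
\begin{proof}
Multiply the matrix element by $\prod_{i<j}g(z_i,z_j)\prod_{i\ne j}(1-\gamma z_i/z_j)$. By \eqref{EE} the result is skew-symmetric. It is homogeneous, and the exponents of $z_n$ are bounded below. So it is a Laurent polynomial divisible by $\prod_{i<j}(z_i-z_j)$, which gives the first claim.

The conditions \eqref{wheel} are contained in \cite[Lemma 4.9]{FJMV} and its proof. They hold at every level, since multiplication by $\prod_{i\ne j}(1-\gamma z_i/z_j)$ turns the quadratic and Serre relations into those of $e(z)$.

By \eqref{EE}, the limit of $(1-w/\gamma t)g(t,w)E(t)E(w)$ as $w\to\gamma t$ is $\kappa^{-1}g(t,\gamma t)K(t)$. Moving $K^+(\gamma t)$ to the right produces $G(\bz/\gamma t)=\zeta(\bz/\gamma t)/\zeta(\gamma t/\bz)$, and \eqref{rec} follows.
\end{proof}

The proof also shows that the monomials of $P$ lie in a finite set determined by $n$, the degrees of $\xi$ and $v$, and the top degree of $V$. For this reason the graded components of $V$ need not be finite dimensional in what follows.

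\subsection{Variation of the level}
A \emph{family} of $\cK$ modules is a graded space with admissible module structures $V_C$, $C\in\C^\times$, such that the central element acts by $C$, and each generator applied to each vector is a Laurent polynomial in $C$. Vacuum pairs of a family are required to be Laurent polynomials in $C$ as well.

\begin{lem}\label{lem family}
Let $V$ be an admissible module with $C=C_0$ and let $(\xi,v)$ be a vacuum pair. There is a family $V_C$ with a vacuum pair whose functions $\Phi$ at $C=C_0$ are those of $(\xi,v)$.
\end{lem}
\begin{proof}
Miki's automorphism \cite{M}, \cite{BS} provides a second set of generators $e_n^\perp,f_n^\perp,h_r^\perp$ of $\E$, of degrees $1,-1,0$. They obey the defining relations with the two central elements interchanged, see \cite[Section 2.1]{FJMM}. The second central element equals $1$ in $\E$, so the $h_r^\perp$ commute. We have the triangular decomposition
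$\E=\langle f_n^\perp\rangle\otimes\C[h_r^\perp,C^{\pm1}]\otimes\langle e_n^\perp\rangle$.

Let $\cM_k$ be the Verma module generated by a vector $|0\rangle$ with $e_n^\perp|0\rangle=h_r^\perp|0\rangle=0$ and $C=k$. Its underlying space $\langle f_n^\perp\rangle$ does not depend on $k$, and the action is a Laurent polynomial in $k$. Its top component is $\C|0\rangle$. Let $\langle0|$ be the projection to this component.

Put $V_C=\cM_{C/C_0}\otimes V$. By \eqref{comod} this is a family and $(\langle0|\otimes\xi,\,|0\rangle\otimes v)$ is a vacuum pair. For $k=1$ the map $\langle0|$ is a homomorphism onto the trivial $\E$ module. Hence $\langle0|\otimes1:V_{C_0}\to V$ is a homomorphism, and the matrix elements agree.
\end{proof}

\section{Integrals of motion}\label{sec IM}

\subsection{Gluing}
Let $V$, $V'$ be regular modules of levels $\gamma$, $\gamma'$. Objects attached to $V'$ carry a prime. Assume that $\mu=\gamma\gamma'$ is not a root of unity, and put $\beta=\kappa/(1-\mu)$. Let $\F$ be the Fock space of the Heisenberg algebra with
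\[
[a_r,a_{-r}]=\beta_r(1+\gamma^r)(1+\gamma'^r)/r\qquad(r>0).
\]
Define
\[
U(z)=\no{\exp\sum_{r\ne0}\frac{a_{-r}z^r}{1+\gamma^r}},\qquad
U'(z)=\no{\exp\sum_{r\ne0}\frac{a_{-r}z^r}{1+\gamma'^{-r}}},\qquad
\Kb(z)=\no{\exp\sum_{r\ne0}a_{-r}z^r}.
\]
Then
\begin{gather}
\Kb(z)=\no{U(z)U(\gamma z)}=\no{U'(z)U'(z/\gamma')},\label{KUU}\\
\cC(U,U)=\beta-\frac{\kappa}{1+\gamma},\quad \cC(U',U')=\beta-\frac{\kappa}{1+\gamma'},\quad \cC(U,U')=\mu\beta,\quad \cC(U',U)=\beta.\label{U cont}
\end{gather}
We set
\[
V\boxtimes V'=\Omega(V)\otimes\Omega(V')\otimes\F,\qquad \Eb(z)=T(z)U(z),\qquad \Eb'(z)=T'(z)U'(z),
\]
and $\tilde\Eb(z)=\Eb(z)+\Eb'(z)$.

The substitution $a_{-r}=H_{-r}$, $a_r=-(1+\gamma'^r)(1-\mu^r)^{-1}H_r$, $r>0$, identifies $V\boxtimes V'$ with $V\otimes\Omega(V')$. With $K^+_\mu(z)=\exp\sum_{r>0}(1-\mu^r)^{-1}H_rz^{-r}$, it gives
\begin{equation}\label{dressed}
\Eb(z)=E(z)K^+_\mu(z)^{-1},\qquad
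\Eb'(z)=T'(z)\exp\Bigl(\sum_{r>0}\frac{H_{-r}z^r}{1+\gamma'^{-r}}\Bigr)K^+_\mu(z)^{-1}.
\end{equation}
Thus $\Eb(z)$ is the dressed current of \cite{FJMV}.

\subsection{The integrands}
Let $|\mu|<1$. Write $(x_1,\dots,x_k)_\infty=\prod_{i}\prod_{n\ge0}(1-\mu^nx_i)$ and $\theta(x)=(x,\mu/x)_\infty$. The Feigin--Odesskii kernel \cite{FO} is
\begin{equation}\label{omega}
\omega(x)=\frac{\theta(x)\theta(x/q_2)}{\theta(q_1x)\theta(q_3x)},\qquad \omega(\mu x)=\omega(x)=\omega(q_2/x).
\end{equation}
We use the following identity of Ruijsenaars \cite{R}, see also \cite{FKSW} and \cite[Section 3.5]{FJMV}. With $S$ running over subsets of $\{1,\dots,m+n\}$,
\begin{equation}\label{Ruij}
\sum_{|S|=m}\omega(\bx_{S^c}/\bx_S)^{-1}=\sum_{|S|=n}\omega(\bx_{S^c}/\bx_S)^{-1}.
\end{equation}
Put
\[
\varphi(x)=\exp\sum_{r>0}\frac{\beta_r}{r}x^r=\prod_{c}\frac{(q_cx)_\infty}{(x/q_c)_\infty},\qquad
\rho(x)=\frac{(x,q_2x)_\infty}{(x/q_1,x/q_3)_\infty},
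\]
and define $\eta=\varphi\omega$, $\sigma=\zeta\eta$. Cancelling factors, we find
\begin{equation}\label{functions}
\eta(x)=\rho(x)\rho(\mu/x),\quad
\sigma(x)=\frac{-q_2\,\rho(x)\rho(1/x)}{(1-q_2x)(1-q_2/x)},\quad
\zeta(x)\varphi(x)=\frac{x(1-x)\varphi(\mu x)}{\prod_c(1-x/q_c)}.
\end{equation}
In view of \eqref{region}, these functions have the following properties.
\begin{itemize}
\item[(a)] $\eta(x)=\eta(\mu/x)$ is holomorphic near the closed annulus $|\mu|\le|x|\le1$.
\item[(b)] $\sigma(x)=\sigma(1/x)$ is holomorphic near $|x|=1$ and has a double zero at $x=1$.
\item[(c)] $\eta/\omega=\varphi$ and $\sigma/\omega=\zeta\varphi$ are holomorphic in $|x|<|q_2|$.
\end{itemize}
We write $\sigma(\bz)=\prod_{i<j}\sigma(z_i/z_j)$.

Let us say that $\Eb(z)$ and $\Eb'(z)$ occupy the point $z$, and $\Kb(t)$ occupies the two points $t$, $\gamma t$. Define
\[
X(\bz|\bt|\by)=\Eb(z_1)\cdots\Eb(z_k)\,\Kb(t_1)\cdots\Kb(t_j)\,\Eb'(y_1)\cdots\Eb'(y_l)\prod\omega(x'/x).
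\]
The last product is over all pairs of points such that the current occupying $x$ stands strictly to the left of the one occupying $x'$. Matrix elements are understood as meromorphic functions.

\begin{lem}\label{lem X}
Every matrix element of $X(\bz|\bt|\by)$ is a finite sum of functions
\begin{equation}\label{X}
Q\,\Phi(\bz)\Phi'(\by)\,\sigma(\bz)\sigma(\by)\,\eta(\bz/\by)\,
\eta(\bz/\bt)\eta(\gamma'\bz/\bt)\,\eta(\bt/\by)\eta(\gamma\bt/\by)\prod_{a\ne b}\eta(t_a/t_b)\eta(\gamma t_a/t_b).
\end{equation}
Here $\Phi$, $\Phi'$ come from vacuum pairs of $V$, $V'$, and $Q$ is a polynomial in
\[
\pi_r=(1+\gamma'^{-r})\sum z_i^r+(1+\gamma^r)(1+\gamma'^{-r})\sum t_i^r+(1+\gamma^r)\sum y_i^r,\qquad r\ne0.
\]
The vacuum pairs and $Q$ do not depend on $k,j,l$.
\end{lem}
\begin{proof}
Normally order the vertex operators in $\F$. The normally ordered product contributes $Q$. By \eqref{U cont} and Lemma \ref{lem Phi}, the currents $\Eb$ contribute $\Phi(\bz)$ and a factor $\zeta\varphi\omega=\sigma$ for each pair, and likewise for $\Eb'$. A pair $U(z)U'(y)$ contributes $\varphi(\mu y/z)\omega(y/z)=\eta(\mu y/z)=\eta(z/y)$. The factors involving $\bt$ follow from this by \eqref{KUU}.
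\end{proof}

The opposite order $U'(y)U(z)$ also contributes $\eta(z/y)$. Hence the order of the currents in $X$ is immaterial, and
\begin{equation}\label{sum S}
\tilde\Eb(x_1)\cdots\tilde\Eb(x_n)\prod_{i<j}\omega(x_j/x_i)=\sum_{S}X(\bx_S|\emptyset|\bx_{S^c}).
\end{equation}
We denote the scalar function \eqref{X} by $X(\bz|\bt|\by)$ too. It makes sense even if the modules are not regular. Set
\[
\nu=\rho(\gamma)\rho(\gamma')/\kappa=\eta(\gamma)/\kappa=\eta(\gamma')/\kappa.
\]

\begin{lem}\label{lem res}
If $\gamma^2\ne1$ and $\sigma,\eta$ are regular at $\gamma$, then
\begin{equation}\label{res1}
\lim_{w\to\gamma t}\Bigl(1-\frac{w}{\gamma t}\Bigr)X(t,w,\bz|\bt|\by)=\nu X(\bz|t,\bt|\by).
\end{equation}
Under the same conditions on $\gamma'$,
\begin{equation}\label{res2}
\lim_{w\to t/\gamma'}\Bigl(1-\frac{t}{\gamma'w}\Bigr)X(\bz|\bt|w,t,\by)=\nu X(\bz|t,\bt|\by).
\end{equation}
\end{lem}
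\begin{proof}
The pair $(t,\gamma t)$ of $z$ variables and the pair $(t/\gamma',t)$ of $y$ variables both contribute $(1+\gamma^r)(1+\gamma'^{-r})t^r$ to $\pi_r$, so the factors $Q$ match. In \eqref{res1}, formula \eqref{rec} and $\sigma/\zeta=\eta$ give the factor
\[
\kappa^{-1}\eta(\gamma)\,\eta(\bz/t)\eta(\gamma t/\bz)=\nu\,\eta(\bz/t)\eta(\gamma'\bz/t).
\]
The pair is linked to $\by$ by $\eta(t/\by)\eta(\gamma t/\by)$. It is linked to $t_a$ by
\[
\eta(x)\eta(\gamma'x)\eta(\gamma x)\eta(\mu x)=\eta(x)\eta(\gamma/x)\eta(\gamma x)\eta(1/x),\qquad x=t/t_a.
\]
This proves \eqref{res1}. In \eqref{res2}, formula \eqref{rec} for $V'$ gives $\nu\,\eta(\gamma'\by/t)\eta(t/\by)=\nu\,\eta(\gamma t/\by)\eta(t/\by)$. The pair is linked to $\bz$ by $\eta(\bz/t)\eta(\gamma'\bz/t)$, and to $t_a$ by the same four factors as before.
\end{proof}

\subsection{The commutative family}
For $\bz=(z_1,\dots,z_k)$ put $d\bz=\frac1{k!}\prod_i\frac{dz_i}{2\pi\sqrt{-1}z_i}$. Define
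\begin{equation}\label{I}
\bI_n=\sum_{k+2j+l=n}(\ve\nu)^j\int X(\bz|\bt|\by)\,d\bz\,d\bt\,d\by,\qquad
\ve=\begin{cases}0&\text{if }\max(|\gamma|,|\gamma'|)>1,\\ 1/2&\text{if }\max(|\gamma|,|\gamma'|)=1,\\ 1&\text{if }\max(|\gamma|,|\gamma'|)<1.\end{cases}
\end{equation}
Here $\bz,\bt,\by$ have $k,j,l$ components. For $\ve=0$ only the terms with $j=0$ are present, and \eqref{I} becomes \eqref{simple I} by \eqref{sum S}. For $\ve\ne1/2$ all variables run over the unit circle, where the integrand is regular by (a) and (b). For $\ve=1/2$ we use circles with distinct radii close to $1$; by symmetry their order does not matter. The operators $\bI_n$ preserve the degree, and $\bI_1$ is the constant term of $\tilde\Eb(z)$.

\begin{thm}\label{main}
Let $V$, $V'$ be regular $\cK$ modules with $|\gamma\gamma'|<1$. Then $[\bI_m,\bI_n]=0$ on $V\boxtimes V'$ for all $m,n\ge1$.
\end{thm}

The proof is given in Appendix \ref{app}.

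For $V'=\F_2^\ssCD$ we have $\mu=C^2q_2^{-1}$, $\Eb'=0$ and $\ve=0$, so $n!\,\bI_n$ is the integral of \cite[Theorem 4.11]{FJMV}. For $V'=\F_c^\ssB$ we obtain the following.

\begin{cor}\label{cor B}
Let $V$ be a regular $\cK$ module, $\mu=C^2s_c$, $|\mu|<1$, and
\[
\tilde\Eb(z)=\Bigl(E(z)+k_c\exp\sum_{r>0}\frac{H_{-r}z^r}{1+s_c^{-r}}\Bigr)K_\mu^+(z)^{-1}.
\]
For $c=1,3$ the operators \eqref{simple I} commute on $V$. For $c=2$ the operators \eqref{I} commute on $V$.\qed
\end{cor}

We check in Section \ref{sec screen} that on Fock modules $\tilde\Eb(z)$ is the extended current of \cite{FJMV}. Type $\ssD^{(2)}_{\ell+1}$ is the case
\begin{equation}\label{D2}
V=\F_2(u_1)\otimes\dots\otimes\F_2(u_\ell)\otimes\F_3^\ssB,\qquad V'=\F_3^\ssB,\qquad\mu=q_2^\ell q_3,
\end{equation}
where $|\mu|<1$ follows from \eqref{region} for all $\ell\ge1$.

\section{The affine node}\label{sec node}

\subsection{Moving a Fock module}

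\begin{thm}\label{move}
Assume that all $\cK$ modules below are regular and that the nome satisfies $|\mu|<1$. There are isomorphisms of graded spaces
\[
V\boxtimes V'\simeq V'\boxtimes V,\qquad (\F_c(u)\otimes V)\boxtimes V'\simeq V\boxtimes(\F_c(u^{-1})\otimes V')
\]
which identify the operators $\bI_n$ on the two sides for all $n$. The second one does not depend on $u$.
\end{thm}
\begin{proof}
Send the modes $a_r$ of $V'\boxtimes V$ to $\gamma'^{-r}a_r$, and apply $\mu^{-\deg}$ on $\Omega(V)$. The three currents of $V'\boxtimes V$ become $\Eb'(z)$, $\Eb(\mu z)$, $\Kb(\gamma'z)$. Its integrals therefore become \eqref{I} with the $z$ contours multiplied by $|\mu|$ and the $t$ contours by $|\gamma'|$. Deform these two factors through $|\mu|^\tau$ and $|\gamma'|^\tau$, $0\le\tau\le1$. The variables $\bt$ occur only when $|\gamma|,|\gamma'|\le1$, so all arguments of $\eta$ in \eqref{X} stay in the region (a). This proves the first claim.

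For the second, let $\gamma,\gamma'$ be the levels of $V,V'$, so that now $\mu=q_c\gamma\gamma'$ and $\beta=\kappa/(1-\mu)$. Each side is the product of $\Omega(V)\otimes\Omega(V')$ with a Fock space of two bosons. By \eqref{three} the currents $\tilde\Eb$ on the two sides have the form
\begin{align}
&b_cu\,\Lb_++TW+b_cu^{-1}\Lb_-+T'W',\label{left}\\
&TW+b_cu^{-1}\Lb'_++T'W'+b_cu\,\Lb'_-,\label{right}
\end{align}
with vertex operators $\Lb_\pm,\Lb'_\pm,W,W'$. By \eqref{U cont}, gluing adds $\beta$ to the contraction of two terms from the same module. For terms from different modules it gives $\mu\beta=\beta-\kappa$ in one order and $\beta$ in the other.

In particular, on both sides $W,W'$ have the contractions \eqref{U cont} with the present $\mu$. The determinant of this $2\times2$ matrix is
\[
\frac{\beta^2(1-\mu)(\gamma\gamma'-\mu)}{(1+\gamma)(1+\gamma')},
\]
and it stays non-zero when the parameters are raised to any power $r>0$. Hence the modes of $W,W'$ form a basis of the two bosons. We identify the two Fock spaces by matching these modes.

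In each of \eqref{left} and \eqref{right}, the contraction between $W$ or $W'$ and another term is $\mu\beta$ in the order written and $\beta$ in the reverse order, see \eqref{La cont}. These contractions determine the other terms, so
\begin{equation}\label{match}
\Lb'_+(z)=\Lb_-(z),\qquad\Lb'_-(z)=\Lb_+(\mu z).
\end{equation}

Suppose first that $|\gamma'|>1$ and $|q_c\gamma'|>1$. Both families are given by \eqref{simple I}. Expand the integrand using \eqref{left}. A factor $\Lb_+(z)$ is linked to $W(x)$ and to $W'(x)$ by $\eta(z/x)$, and to $\Lb_-(x)$ by
\[
\eta(z/x)\frac{(1-q_az/\gamma x)(1-q_bz/\gamma x)}{(1-z/\gamma x)(1-z/q_c\gamma x)},\qquad\{a,b,c\}=\{1,2,3\}.
\]
We have $|\gamma|,|q_c\gamma|<|\mu|$. So the arguments of all factors $\Lb_+$ can be moved together from $|z|=1$ to $|z|=|\mu|$ without meeting a pole. By \eqref{match} and the periodicity of $\omega$, the result is the integral built from \eqref{right}.

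In general, fix vacuum pairs of $V,V'$. Fix also a vector and a covector of the two boson Fock space, given by monomials in the modes of $W,W'$. The corresponding matrix elements of the two operators $\bI_n$ depend on $V,V'$ only through the levels and $\Phi,\Phi'$. Replace $V,V'$ by the families of Lemma \ref{lem family}. On each side, pass from the modes of $W,W'$ to the modes $a_r$ and a boson commuting with them. This change of basis is rational in $(C,C')$ and regular at the original point. Clear its denominators by a polynomial not vanishing at that point. Both matrix elements then become finite sums of the functions $B_n$ of Proposition \ref{prop hol}. They are holomorphic on the connected domain $0<|\mu|<1$ and agree on a non-empty open subset. Hence they agree at the original point.
\end{proof}

\subsection{Screenings}\label{sec screen}
Let $\cB$, $\cB'$ be boundary Fock modules of colors $c_{\ell+1}$, $c_0$, and set
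\[
\FF=\F_{c_1}(u_1)\otimes\dots\otimes\F_{c_\ell}(u_\ell)\otimes\cB,\qquad
\FF^{op}=\F_{c_\ell}(u_\ell^{-1})\otimes\dots\otimes\F_{c_1}(u_1^{-1})\otimes\cB'.
\]
To these data \cite{FJMV} attaches an affine Dynkin diagram, possibly with fermionic nodes, whose affine node is determined by $\cB'$. All levels that occur are monomials in the $s_c$, so all modules are regular.

We assume that the nome of $\FF\boxtimes\cB'=\FF$ satisfies $|\mu|<1$. Unless $\mu$ is the trivial monomial, this is compatible with \eqref{region} after a permutation of colors. Indeed, $\log|\mu|$ is a non-zero linear form in $(\log|q_c|)_c$, so it is negative at one of $(1,-2,1)$, $(-2,1,1)$, $(1,1,-2)$.

Repeated use of Theorem \ref{move} gives the following.

\begin{cor}\label{cor ends}
The integrals of motion of $\FF\boxtimes\cB'$, $\cB\boxtimes\FF^{op}$ and $\FF^{op}\boxtimes\cB$ coincide under isomorphisms independent of $u_1,\dots,u_\ell$.\qed
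\end{cor}

We recall the following from \cite[Sections 4.4--4.7]{FJMV}. Let $\La_i,\La_{\bar i}$ be the vertex operators in $E(z)$ on $\FF$ which include the factors $u_i,u_i^{-1}$, and let $\Lb_i,\Lb_{\bar i}$ be their dressed versions. There are root currents $A_0(z),\dots,A_\ell(z)$, and each $A_i(z)$ determines screening operators $S_i$. These are defined under integrality conditions on the $u_j$, and they shift the $u_j$. For an $\ell$-th node of type $\ssB$, $\ssC$, $\ssD$ one has, respectively,
\begin{equation}\label{Al}
\no{A_\ell(s_{c_{\ell+1}}^{-1/2}z)A_\ell(s_{c_{\ell+1}}^{1/2}z)}=\no{\frac{\La_\ell(z)}{\La_{\bar\ell}(z)}},\qquad
A_\ell(z)=\no{\frac{\La_\ell(z)}{\La_{\bar\ell}(z)}},\qquad
A_\ell(z)=\no{\frac{\La_{\ell-1}(z)}{\La_{\bar\ell}(z)}}.
\end{equation}
The current $A_0(\mu^{1/2}z)$ is defined by the same formulas, with $c_{\ell+1}$ replaced by $c_0$ and
\begin{equation}\label{subst}
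\bigl(\La_{\ell-1}(z),\La_\ell(z),\La_{\bar\ell}(z)\bigr)\quad\text{replaced by}\quad\bigl(\Lb_{\bar2}(z),\Lb_{\bar1}(z),\Lb_1(\mu z)\bigr).
\end{equation}
In type $\ssB$ we fix the sign of $A_0$ by taking its constant factor to be $u_1^{-1}$. The operator $S_0$ is obtained from $A_0$ by the rule which gives $S_\ell$ from $A_\ell$. The data are called stable if $A_0$ and $A_\ell$ have zero contractions; this holds for \eqref{D2} with $\ell\ge2$. For stable data, $S_1,\dots,S_\ell$ commute with the $H_r$ and with $E(z)$ \cite[Theorem 4.7]{FJMV}.

\begin{thm}\label{screen}
For stable data with an affine node of any type, $[S_i,\bI_n]=0$ for $0\le i\le\ell$ and $n\ge1$, whenever $S_i$ is defined.
\end{thm}
\begin{proof}
For $i\ge1$ the operator $S_i$ acts on the factor $\Omega(\FF)$ and commutes with $T(z)$. So it commutes with $\Eb$, $\Eb'$, $\Kb$, and hence with $\bI_n$.

For $i=0$ pass to $\cB\boxtimes\FF^{op}$. By \eqref{match}, the dressed terms of $\FF^{op}$ with indices $\ell-1,\ell,\bar\ell$ are those listed in \eqref{subst}. Dressing does not change the ratios \eqref{Al}. Hence $A_0(\mu^{1/2}z)$ is the last root current of $\FF^{op}$, and $S_0$ is proportional to a last screening operator of $\FF^{op}$. So $S_0$ commutes with the integrals of $\cB\boxtimes\FF^{op}$ by the same argument as before. Corollary \ref{cor ends} finishes the proof.
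\end{proof}

Let $\cB'=\F_{c_0}^\ssB$. The last root current of $\FF^{op}$, taken at $s_{c_0}^{-1/2}z$, is the ratio of its $\ell$-th term to its boundary term. Therefore
$U'(z)=\no{\Lb_{\bar1}(z)A_0(\mu^{1/2}s_{c_0}^{-1/2}z)^{-1}}$.
This is the operator $\Lb_{\bar0}(z)$ of \cite[Section 4.7]{FJMV}, so our $\tilde\Eb(z)$ is their extended current.

\section{Type $\ssD^{(2)}_{\ell+1}$}\label{sec D}

In this section, generic means outside a countable union of proper analytic subsets. We use the decomposition \eqref{left} for the first tensor factor $\F_2(u_1)$. Put $\mu_0=\mu/q_2$; this is the nome when that factor is removed. We have
\begin{equation}\label{alpha}
\alpha:=\cC(\Lb_+,\Lb_+)=\beta-\frac{\kappa}{1-q_2}=-(1-q_1^{-1})(1-q_3^{-1})\frac{1-\mu_0}{1-\mu}.
\end{equation}

\subsection{Simple spectrum}\label{sec simple}
The matrix elements of $\bI_1$ are rational in the parameters, so here we drop all conditions on absolute values. Let $\FF_\ell=\F_2(u_1)\otimes\dots\otimes\F_2(u_\ell)\otimes\F_3^\ssB$. The choices $\cB'=\F_3^\ssB,\F_2^\ssCD,\F_3^\ssCD$ give types $\ssD^{(2)}_{\ell+1}$, $\ssB^{(1)}_\ell$, $\ssA^{(2)}_{2\ell}$.

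\begin{thm}\label{simple}
In these three cases $\bI_1$ has simple spectrum on $\FF_\ell\boxtimes\cB'$ for generic $q_1,q_3,u_1,\dots,u_\ell$.
\end{thm}
\begin{proof}
Restrict to the finite dimensional subspace of degrees $\ge-d$. Simplicity is a Zariski open condition there, so it is enough to establish it for some values of the parameters. We use induction on $\ell$.

Let $\ell=0$. Then $\bI_1$ is a non-zero multiple of the constant term of $U(z)$, because either $T'=0$, or $T'=T$ and $U'(z)=U(s_3z)$. Put $q_1=e^{-\hbar}$ and fix $s=s_3$. The commutator of the $r$-th and $(-r)$-th modes of $U$ is $\hbar F(s^r)+O(\hbar^2)$, where
\[
F(s)=(1-s^2)(1-s^{-2})\frac{s(1+s^p)}{(1+s)(1-s^{1+p})},\qquad p=1,2,-2
\]
in the three cases. Realize the creation modes as $\hbar^{1/2}x_r$. The constant term of $U(z)$ is then $1+\hbar\sum_rF(s^r)x_r\partial/\partial x_r+O(\hbar^{3/2})$. Since $F$ has a pole at $s=0$, the functions $F(s^r)$, $r\ge1$, are linearly independent. So the spectrum is simple for generic $s$ and small $\hbar\neq 0$.

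Let $\ell\ge1$, and let $\lambda_r$ be the modes of $\Lb_+$. Write $W=YW_0$ and $W'=YW_0'$, where
\[
Y(z)=\exp\Bigl(\sum_{r>0}\frac{\mu^r\beta_r}{\alpha_r}\lambda_{-r}z^r\Bigr)\exp\Bigl(\sum_{r>0}\frac{\beta_r}{\alpha_r}\lambda_rz^{-r}\Bigr),\qquad\frac\beta\alpha=\frac{1-q_2}{\mu-q_2}.
\]
Then $W_0,W_0'$ commute with all $\lambda_r$. Since $\beta-\mu\beta^2/\alpha=\kappa/(1-\mu_0)$, they have the contractions \eqref{U cont} with nome $\mu_0$. So our space is the Fock space of the $\lambda_r$ tensored with $\FF_{\ell-1}\boxtimes\cB'$, and
\[
\bI_1=b_2u_1\,J\otimes1+\bigl[Y(z)\otimes\tilde\Eb^{(\ell-1)}(z)\bigr]_0+O(u_1^{-1}).
\]
Here $[\ ]_0$ denotes the constant term and $J=[\Lb_+]_0$.

Realize $\lambda_{-r}=(1-q_3^r)p_r/r$ on symmetric functions, and let $q_2\to1$ with $q_3$ fixed and generic. Then $\mu$ tends to $q_3$, $s_3$ or $s_3^{-1}$. Hence $Y(z)\to1$ and
\[
\Lb_+(z)\to\exp\Bigl(\sum_{r>0}\frac{1-q_3^r}{r}p_rz^r\Bigr)\exp\Bigl(-\sum_{r>0}(1-q_3^{-r})\frac{\partial}{\partial p_r}z^{-r}\Bigr).
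\]
The constant term of the limit is the Macdonald operator at $q=t=q_3^{-1}$, see \cite{FHHSY}. Its eigenvalue on the Schur function of a partition is $1-(1-q_3)(1-q_3^{-1})\sum q_3^{i-j}$, the sum being over the boxes $(i,j)$. These eigenvalues are distinct. So for generic $q_2,q_3$ the operator $J$ has simple spectrum, and the diagonal entries $y_\psi$ of $[Y]_0$ in its eigenbasis $\{\psi\}$ are non-zero.

Now let $u_1\to\infty$. The compression of the second term of $\bI_1$ to the $\psi$ eigenspace of $J\otimes1$ is $y_\psi\bI_1^{(\ell-1)}$, which has simple spectrum by induction. By first order perturbation theory, $\bI_1$ has simple spectrum for large $u_1$.
\end{proof}

\subsection{Algebraic independence}

\begin{thm}\label{indep}
In the case \eqref{D2} with $\ell\ge2$ and generic parameters, the operators $\bI_1,\bI_2,\dots$ are algebraically independent.
\end{thm}
\begin{proof}
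For a partition $\lambda$ of $n$, the product $\bI_{\lambda_1}\bI_{\lambda_2}\cdots$ is a Laurent polynomial in $u_1$ with top term $(b_2u_1)^nJ_\lambda$. It suffices to show that the $J_\lambda$ are linearly independent.

The contraction function $\exp\sum_r\alpha_rx^r/r$ equals $\rho(x)\rho(1/x)/\omega(x)$. By \eqref{alpha} it is holomorphic near $|x|\le1$, since $|\mu_0|<1$ for $\ell\ge2$. Hence
\[
J_\lambda=\int_{|z_i|=1}R_\lambda(\bz)\prod_{i\ne j}\rho(z_i/z_j)\,\no{\Lb_+(z_1)\cdots\Lb_+(z_n)}\,d\bz,\qquad R_\lambda=1_{\lambda_1}\star1_{\lambda_2}\star\cdots,
\]
with a continuous density. Here $1_k$ is the constant function $1$ of $k$ variables, and
\[
(F\star F')(\bz)=\sum_SF(\bz_S)F'(\bz_{S^c})\,w(\bz_{S^c}/\bz_S),\qquad w=1/\omega.
\]
The $1_k$ commute by \eqref{Ruij}. Up to non-zero factors, the coefficients of the normally ordered monomials in $J_\lambda$ are the integrals of the density against monomials in $\sum_iz_i^r$, $r\ne0$. By the Stone--Weierstrass theorem, such monomials span a dense space of functions on $\bigsqcup_{n\le N}(S^1)^n/\mathfrak S_n$ for every $N$. So it is enough to prove that the $R_\lambda$ with $|\lambda|=n$ are linearly independent.

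Since $q_3=\mu q_2^{-\ell}$ and $q_1=\mu^{-1}q_2^{\ell-1}$, the function $1/\omega$ is a constant multiple of
\[
\frac{\theta(q_2^{\ell-1}x)\theta(q_2^{-\ell}x)}{\theta(x)\theta(x/q_2)}.
\]
We take this function for $w$, which only rescales the $R_\lambda$. It is analytic in $(\mu,q_2)$ for $|\mu|<1$, $q_2\in\C^\times$. We may therefore put $\mu=0$ and let $q_2\to1$. Then
\[
w(z_j/z_i)=1+\hbar\,(v_{ij}+o(1)),\qquad v_{ij}=\frac{z_iz_j}{(z_i-z_j)^2},\qquad\hbar=(1-q_2^{\ell-1})(1-q_2^{-\ell})\ne0.
\]

We now use a Mayer type expansion. Consider
\[
\chi_n(k)=\sum_{f:\{1,\dots,n\}\to\{1,\dots,k\}}\ \prod_{f(i)<f(j)}w(z_j/z_i).
\]
This is a polynomial in $k$ with coefficients in the span of the $R_\lambda$. Expand it in the $w(z_j/z_i)-1$ as a sum over oriented graphs. The coefficient of a graph counts the maps $f$ increasing along its arrows. It is a product over the connected components of polynomials vanishing at $k=0$. So only connected graphs contribute to $N_n=\chi_n'(0)$. The orientations of a fixed tree have total coefficient $k(k-1)^{n-1}$. Thus
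\[
N_n=(-\hbar)^{n-1}\Bigl(\sum_{\text{trees}}\ \prod_{\text{edges }\{i,j\}}v_{ij}+o(1)\Bigr).
\]
It follows that a multiple of $N_{\lambda_1}\star N_{\lambda_2}\star\cdots$ tends to the sum $F_\lambda$ of $\prod v_{ij}$ over forests with component sizes $\lambda_1,\lambda_2,\dots$.

Take distinct positive $z_i$, split them into groups whose sizes form a partition $\tau$, and send the ratios between different groups to $0$ or $\infty$. The limit of $F_\lambda$ is non-zero exactly when $\lambda$ refines $\tau$. So the $F_\lambda$ are independent. Hence the dimension of the span of the $R_\lambda$ is the number of partitions of $n$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{main}}\label{app}

\subsection{A residue lemma}
Let $D_1,\dots,D_N$ be open annuli centered at $0$. An \emph{edge} is a triple $e=(x_i,x_j,a)$ with $i\ne j$ and $aD_i\cap D_j\ne\emptyset$. We put $L_e=1-x_j/(ax_i)$. Let $\Gamma$ be a finite set of edges whose walls $r_j=|a|r_i$ in the space of radii are pairwise distinct. A \emph{matching} is a subset of $\Gamma$ in which no two edges share a variable.

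For a meromorphic function $F$ on $\prod_i D_i$, put $F_\emptyset=F$ and $F_{M\cup\{e\}}=(L_eF_M)|_{L_e=0}$. We impose the following condition.
\begin{itemize}
\item[$(*)$] For every matching $M$, the function $F_M$ becomes holomorphic after multiplication by the $L_e$ for all edges $e$ sharing no variable with $M$.
\end{itemize}
For radii $\mathbf r$ off the walls, let $\int_{\mathbf r}F_M$ be the average of $F_M$ over $|x_i|=r_i$ for the unmatched variables, and over any circle in the domain for each matched pair. Call an edge \emph{active} if $r_j>|a|r_i$.

\begin{lem}\label{lem match}
Under $(*)$, the sum $\sum_M\int_{\mathbf r}F_M$ over matchings of active edges does not depend on $\mathbf r$.

Condition $(*)$ holds in the following situation: $\Gamma$ is a disjoint union of complete bipartite graphs, each directed from one side to the other with constant $a$, and $F\prod_{e\in\Gamma}L_e$ is holomorphic and vanishes when two variables of the same side coincide.
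\end{lem}
\begin{proof}
Cross the wall of $e$ at a point on no other wall, from $\mathbf r_-$ where $e$ is inactive to $\mathbf r_+$. If $M$ does not contain $e$ but shares a variable with it, then $\int F_M$ does not change. If $M$ shares no variable with $e$, the residue theorem gives $\int_{\mathbf r_-}F_M=\int_{\mathbf r_+}F_M+\int_{\mathbf r_+}F_{M\cup\{e\}}$. This proves the first claim.

In the bipartite case, restrict to $L_e=0$ with $e=(x_i,x_j,a)$. The other factors $L$ involving $x_i$ or $x_j$ become $1-x_i/x_{i'}$ and $1-x_{j'}/x_j$, and they divide the numerator. The quotient still vanishes on the diagonals of the unmatched variables, so we can iterate.
\end{proof}

\subsection{Dependence on the levels}
Fix vacuum pairs and a polynomial $Q$, and let $X$ be the function \eqref{X}. Let $B_n$ be the right hand side of \eqref{I} for this function. Define also
\begin{equation}\label{Bmn}
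B_{m,n}=\sum(\ve\nu)^{j+\bar j}\int\frac{X(\bz,\bar\bz|\bt,\bar\bt|\by,\bar\by)}{\omega(\bar\bx/\bx)}\,d\bz\,d\bt\,d\by\,d\bar\bz\,d\bar\bt\,d\bar\by.
\end{equation}
Here $\bx=(\bz,\bt,\gamma\bt,\by)$ has $m$ components, $\bar\bx=(\bar\bz,\bar\bt,\gamma\bar\bt,\bar\by)$ has $n$ components, and $j,\bar j$ are the lengths of $\bt,\bar\bt$. The contours are those of \eqref{I}, multiplied by a small $r>0$ for the barred variables.

By (a) and (c), the factors linking a barred variable to an unbarred one have no poles when their ratio is small and non-zero. This holds locally uniformly in the levels. So $B_{m,n}$ does not depend on small $r$. By Lemma \ref{lem X}, each matrix element of $[\bI_m,\bI_n]$ is a finite sum of differences $B_{m,n}-B_{n,m}$.

\begin{prop}\label{prop hol}
Let $V_C$, $V'_{C'}$ be families with vacuum pairs, and let $Q$ have coefficients in $\C[C^{\pm1},C'^{\pm1}]$. Then $B_n$ and $B_{m,n}$ are holomorphic on the connected domain $0<|CC'|<1$.
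\end{prop}
\begin{proof}
The numerators $P,P'$ are Laurent polynomials in all variables, including $C,C'$. Where $|\gamma|\neq1$ and $|\gamma'|\ne1$, the contours can be kept locally constant and the claim is clear.

Consider $B_n$ near a point with $|\gamma'|=1$; there $|\gamma|<1$. Choose a thin annulus around the unit circle and a small neighborhood of the point. By (a) and (b), the only poles of any $X(\bz|\bt|\by)$ with all variables in the annulus are then $y_b=\gamma'y_a$, $a\ne b$.

For $|\gamma'|\ne1$, apply Lemma \ref{lem match} to $F=X(\bz|\emptyset|y_1,\dots,y_l)$ and the edges $(y_a,y_b,\gamma')$, $a\ne b$. By \eqref{res2}, a matching with $j$ edges gives $\nu^jX(\bz|t_1,\dots,t_j|\by^\circ)$, where $\by^\circ$ lists the unmatched variables. So $(*)$ holds. Divide the sum in the lemma by $k!\,l!$ and add over $k+l=n$. We evaluate the result at two choices of radii.

Take all radii equal to $1$. If $|\gamma'|>1$, no edge is active. If $|\gamma'|<1$, all edges are active, and there are $l!/(j!(l-2j)!)$ matchings with $j$ edges. In both cases we get $B_n$.

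Now fix distinct radii, and let $|\gamma'|$ be close enough to $1$. For each pair $\{a,b\}$ exactly one of the two edges is active, so the number of matchings is divided by $2^j$. We get the expression \eqref{I} with $\ve=1/2$ on these fixed contours. This expression is holomorphic near our point, and it is the definition of $B_n$ for $|\gamma'|=1$. Hence $B_n$ is holomorphic there.

Near $|\gamma|=1$ use the edges $(z_a,z_b,\gamma)$ and \eqref{res1}. For $B_{m,n}$, use the edges among unbarred variables together with the edges among barred ones. The denominator in \eqref{Bmn} specializes correctly because $t/\gamma'$ and $\gamma t$ differ by a period of $\omega$.
\end{proof}

\subsection{Commutativity for distant poles}

\begin{prop}\label{prop small}
Assume $|\mu|<|q_2|^4$ and $|\gamma'|>|q_2|^{-4}$. Assume also that $\sigma$, $\eta$, $\omega^{\pm1}$ are regular at $\gamma$ and $\gamma'$. Then $B_{m,n}=B_{n,m}$.
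\end{prop}
\begin{proof}
Here $\ve=0$, so \eqref{Bmn} has no variables $\bt,\bar\bt$. Apart from $\Phi$, $\Phi'$ and $Q$, the barred and unbarred variables are linked by
\[
(\zeta\varphi)(\bar\bz/\bz)\,(\zeta\varphi)(\bar\by/\by)\,\varphi(\bar\bz/\by)\,\varphi(\mu\bar\by/\bz).
\]
The unbarred variables stay on the unit circle throughout. By (c), these factors are regular as long as the barred variables have modulus less than $|q_2|$.

\smallskip
\emph{Step 1: the poles of $\Phi$ and $\Phi'$ cancel.}
Move all $\bar z_i$ from radius $r$ to radius $|\mu|r$. This is allowed by (a), applied to $\eta(\bar\bz/\bar\by)$. Now increase $r$. The first poles met are $\bar z_b=\gamma z_a$ and $\bar y_b=y_a/\gamma'$. Since $\gamma=\mu/\gamma'$, both occur at $r=|\gamma'|^{-1}$.

Apply Lemma \ref{lem match} in thin annuli around this torus, with the edges $(z_a,\bar z_b,\gamma)$ and $(y_a,\bar y_b,1/\gamma')$. This is the bipartite situation, by (b). By \eqref{res1}, an edge of the first kind replaces its two variables by one variable $t=z_a$, with a factor $\nu$. An edge of the second kind has $L_e=1-\gamma'\bar y_b/y_a$. By \eqref{res2}, it gives a variable $t=y_a$ with a factor $-\nu$. In both cases $t$ runs over the unit circle. In both cases it enters $\omega(\bar\bx/\bx)$ as an unbarred point $t$ and a barred point $\gamma t$, up to a period.

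Fix the numbers of unmatched variables of each of the four sorts. Then the matchings with $j_1$ edges of the first kind and $j_2$ of the second give an integral depending only on $j=j_1+j_2$. Taking the factorials in the measures into account, its total coefficient is proportional to
\[
\sum_{j_1+j_2=j}\frac{\nu^{j_1}(-\nu)^{j_2}}{j_1!\,j_2!},
\]
which vanishes for $j>0$. So $r$ passes $|\gamma'|^{-1}$ without changing the value of \eqref{Bmn}.

Move the $\bar z_i$ back to radius $r$, and increase $r$ to just below $|q_2|$. No pole is met. We obtain
\begin{equation}\label{after}
B_{m,n}=\int_{|x_i|=1}\int_{|w_i|=r}\frac{\mathcal X(\bx,\bw)}{\omega(\bw/\bx)}\,d\bx\,d\bw,
\end{equation}
where $\bx$, $\bw$ have $m$, $n$ components, and $\mathcal X$ is the right hand side of \eqref{sum S} in $m+n$ variables.

\smallskip
\emph{Step 2: wheel conditions.}
By \eqref{X}, for any tuple $\bx$ we have $\mathcal X(\bx)=\sigma(\bx)\mathcal H(\bx)$ with
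\[
\mathcal H(\bx)=\sum_SQ\,\Phi(\bx_S)\Phi'(\bx_{S^c})\,\zeta(\bx_S/\bx_{S^c})^{-1}.
\]
From now on all ratios of variables have modulus between $|q_2|^2$ and $|q_2|^{-2}$. In this domain $\Phi$ and $\Phi'$ are holomorphic. The function $\mathcal H$ is symmetric with at most simple poles on the diagonals, so it is holomorphic too.

Moreover, $\mathcal H$ vanishes when three variables form a wheel $(x,q_ax,q_aq_bx)$, $a\ne b$. If all three lie in $S$, or all in $S^c$, the summand vanishes by \eqref{wheel}. Otherwise, going around the wheel we find $i\in S$ and $j\notin S$ with $x_j=q_cx_i$ for some $c$, and then $\zeta(x_i/x_j)^{-1}=0$.

\smallskip
\emph{Step 3: the poles $w_b=q_2x_a$.}
The integrand of \eqref{after} equals
\[
\mathcal H(\bx,\bw)\,\sigma(\bx)\sigma(\bw)\,(\zeta\varphi)(\bw/\bx).
\]
By \eqref{functions}, in our domain $\sigma$ has only simple poles at $q_1^{\pm1},q_3^{\pm1}$, and $\zeta\varphi$ has only simple poles at $q_1,q_2,q_3$. Let $r$ pass $|q_2|$, using Lemma \ref{lem match} with the edges $(x_a,w_b,q_2)$. Put $c_*=\lim_{x\to q_2}(1-x/q_2)/\omega(x)$. Since $\omega(q_2t/x)=\omega(x/t)$, we get
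\begin{equation}\label{final}
B_{m,n}=\sum_{j=0}^{\min(m,n)}c_*^j\int\frac{\mathcal Z_j(\bt;\bx,\bw)}{\omega(\bw/\bx)}\,d\bt\,d\bx\,d\bw,\qquad
\mathcal Z_j=\frac{\mathcal X(\bt,q_2\bt,\bx,\bw)}{\omega(\bx/\bt)\,\omega(\bw/\bt)\prod_{a\ne b}\omega(t_a/t_b)}.
\end{equation}
Here $\bt,\bx,\bw$ have $j,m-j,n-j$ components, $|t_a|=|x_a|=1$, and $|w_b|=r$ is slightly larger than $|q_2|$.

Increase $r$ to $1$. A variable $w$ is linked to $x$ by $(\zeta\varphi)(w/x)$, which is regular in this range. It is linked to a pair $(t,q_2t)$ by $(\zeta\varphi)(w/t)\,\sigma(w/q_2t)$. For $|q_2|<|w|\le1$, this factor has only the simple poles $w=q_1q_2t$ and $w=q_3q_2t$. At each of them $(t,q_2t,w)$ is a wheel, so the pole is cancelled by the zero of $\mathcal H$. Hence \eqref{final} holds with all variables on the unit circle.

The function $\mathcal Z_j$ is symmetric in the $m+n-2j$ variables $(\bx,\bw)$, and depends on $m,n$ only through $m+n$. After symmetrization in these variables, the $j$-th term of \eqref{final} is invariant under $m\leftrightarrow n$ by \eqref{Ruij}.
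\end{proof}

\subsection{Arbitrary levels}
Let $V,V'$ be as in Theorem \ref{main}, and fix vacuum pairs and $Q$. The numbers $B_{m,n}$ depend only on $Q$, the levels, and the functions $\Phi,\Phi'$. By Lemma \ref{lem family}, they are the values at one point of the corresponding functions for two families. By Proposition \ref{prop hol}, the function $B_{m,n}-B_{n,m}$ is holomorphic on the connected domain $0<|CC'|<1$. By Proposition \ref{prop small}, it vanishes on a non-empty open subset. So it vanishes identically, and $[\bI_m,\bI_n]=0$.\qed

\end{document}
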